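\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\LGrp}{\mathsf{Lie_\infty Grp}}
\newcommand{\LAlg}{\mathsf{Lie_\infty Alg}^{\mathrm{ft}}}
\DeclareMathOperator{\Diff}{Diff}
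\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\id}{id}

\title{Higher differentiation via the zeroth face map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of C.\ Rogers' differentiation theorem for Lie $\infty$-groups. The theorem provides an exact functor to finite-type Lie $\infty$-algebras, whose underlying complex is the shifted tangent complex, and which sends the classifying space of a simplicial Lie group to its normalized dg Lie algebra. We use a form of P.\ \v{S}evera's 1-jet functor in which the zeroth face map is ignored. A single linear retraction shows that this functor is represented by a free graded algebra. The zeroth face map then acts on it as an odd flow, whose generator is the differential. The statement about classifying spaces follows from the quadratic term of the Baker--Campbell--Hausdorff formula.
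\end{abstract}

\section{Introduction}

A Lie $\infty$-group is a finite-dimensional simplicial manifold with one vertex whose horn projections are surjective submersions \cite{Hen}. The basic examples are nerves of Lie groups and classifying spaces $\Wb G$ of simplicial Lie groups. The corresponding infinitesimal objects are the finite-type Lie $\infty$-algebras, that is, $L_\infty$-algebras which are finite-dimensional in each homological degree and vanish in negative degrees.

Rogers \cite{Rog} asks four things of a procedure that passes from the first class to the second:
\begin{itemize}
\item it should be a \textbf{functor} between ordinary categories;
\item it should be \textbf{exact} for the two homotopy theories;
\item on $\Wb G$ it should \textbf{canonically} return the expected dg Lie algebra;
\item it should be \textbf{tractable}, with a known underlying complex and computable brackets.
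\end{itemize}
Such a procedure was first proposed by \v{S}evera \cite{Sev}, and another is due to J.\ Pridham \cite{Pri10,Pri18}. Building on the latter, Rogers met all four requirements. The purpose of this paper is to prove his theorem by elementary means.

\begin{theorem1}[Thm.\ \ref{thm:main}]
There is a functor $\Diff\colon\LGrp\to\LAlg$, naturally isomorphic to the one defined in \cite{Rog}, such that:
\begin{enumerate}
\item The tangent complex of $\Diff(X)$ is naturally isomorphic to $N(TX)[-1]$. Lie $n$-groups are sent to Lie $n$-algebras.
\item For every simplicial Lie group $G$, with simplicial Lie algebra $\g$, there is a canonical isomorphism of $L_\infty$-algebras $N\g\cong\Diff(\Wb G)$, natural in $G$.
\item Weak equivalences are sent to $L_\infty$-quasi-isomorphisms, Kan fibrations to fibrations, and pullbacks along Kan fibrations to pullbacks.
\end{enumerate}
\end{theorem1}

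\subsection{Relation to earlier work}

The proof in \cite{Rog} has three substantial steps. Coordinates that linearize every structure map except $d_0$, called PBW bases, are built by induction over horn fillers. The left adjoint of cosimplicial denormalization is analyzed through an adjoint lifting theorem. Finally, statement (2) is deduced from a comparison of two universal coalgebra bundles, which rests on two appendices of shuffle computations. Here these steps are replaced by Lemma \ref{lem:coord}, Proposition \ref{prop:Q} and equation \eqref{eq:BCH}.

Many of our ingredients come from other authors. Probing a simplicial manifold with odd lines, and obtaining the differential from an odd translation, are ideas of \v{S}evera \cite{Sev}. Representability of his functor was studied further in \cite{LRWZ,Dor}. Pridham showed that the underlying graded algebra does not depend on $d_0$, and that it is free for Lie $k$-groupoids \cite[Lem.\ 4.18]{Pri18}. A.\ Cabrera and M.\ del Hoyo \cite{CdH} differentiate arbitrary simplicial manifolds, not necessarily reduced. They construct smooth linearizing coordinates, called frames, by induction. They then obtain the Chevalley--Eilenberg algebra as a quotient of the cochain algebra and identify it with the constructions of \v{S}evera and Pridham. Their results include the tangent complex description in statement (1).

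The closest precedent for our proof of (2) is B.\ Jur\v{c}o's computation \cite[\S5]{Jur} of \v{S}evera's 1-jet of $\Wb G$, for $G$ with a Moore complex of finite length. The expansion in Lemma \ref{lem:linear} appears there, as does the observation that the twisting function is governed by a term linear in one odd variable. The cell-by-cell argument used for (3) is standard \cite{Hen,Wol}.

Our contribution is the construction of the coordinates in one step, together with the use of $d_0$ itself as the flow. With this arrangement the Kan condition plays no role before Section \ref{sec:Lie}, the shuffle bracket appears as a product of odd variables, and Jur\v{c}o's computation becomes a single identity, valid for every $G$. No result of \cite{Rog} is used.

\subsection{Summary of the paper}

Section \ref{sec:jets} defines jets and shows that they can be linearized. Section \ref{sec:diff} constructs $\Diff$ on all reduced simplicial manifolds, computes its tangent complex and its value on $\Wb G$, and compares it with Rogers' functor. A closed formula for the brackets is given in Remark \ref{rmk:formula}. Section \ref{sec:Lie} treats exactness and concludes the proof.

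\subsection{Notation and conventions}

\paragraph{Algebras.}
Algebras are real, unital, cohomologically $\mathbb Z$-graded and graded commutative. An algebra $B$ is \emph{connected} if $B^0=\R$ and $B^{<0}=0$. The letters $\xi_i,\eta,\zeta$ denote free variables of degree $-1$, so they anticommute and square to zero.

For a chain complex $(L,d)$, we write $B\hot L$ for the graded space whose degree $k$ part is $\prod_p B^{p+k}\otimes L_p$. Derivations of $B$ act on the first factor, and we put $\partial(b\otimes u)=(-1)^{|b|}b\otimes du$. If $L$ is a dg Lie algebra, then $[b\otimes u,c\otimes w]=(-1)^{|u||c|}bc\otimes[u,w]$. The dual complex $L^\vee$ has differential $\lambda\mapsto(-1)^{|\lambda|}\lambda\circ d$, and $L[-1]_p=L_{p+1}$.

\paragraph{Lie $\infty$-algebras.}
We describe Lie $\infty$-algebras by their Chevalley--Eilenberg algebras, which are the degreewise duals of the coalgebras used in \cite{Rog}. Thus $\LAlg$ is opposite to the category of connected dg algebras $(C,Q)$ that are free as graded algebras, with finitely many generators in each degree. If the complex of indecomposables $C^{>0}/(C^{>0})^2$ is $L^\vee$, then $L[-1]$ is the \emph{tangent complex}. A morphism is an \emph{$L_\infty$-quasi-isomorphism} if it is a quasi-isomorphism on tangent complexes. It is a \emph{fibration} if it is surjective on them in positive degrees.

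A finite-type dg Lie algebra $L=L_{\ge0}$ corresponds to the algebra $\CE(L)$ freely generated by the spaces $L_p^\vee$, placed in degree $p+1$. Its differential $Q$ is defined by requiring the tautological element $\alpha\in(\CE(L)\hot L)^1$ to satisfy
\begin{equation}\label{eq:MC}
Q\alpha+\partial\alpha+\tfrac12[\alpha,\alpha]=0 .
\end{equation}
Hence dg algebra maps $\CE(L)\to(C,Q)$ are the same as solutions of \eqref{eq:MC} in $(C\hot L)^1$. The other customary conventions differ from this one by multiplying generators by signs.

\paragraph{Simplicial objects.}
Let $\Delta_+\subset\Delta$ consist of the maps $\theta$ with $\theta(0)=0$. The operators $\theta^*$ with $\theta\in\Delta_+$ are generated by the degeneracies $s_j$ and the faces $d_i$ with $i\ge1$.

For a simplicial vector space $V$, the complex $NV$ has $N_pV=\bigcap_{i\ge1}\ker d_i$ and differential $d_0$. We use the Dold--Kan decomposition \cite[\S III.2]{GJ}, which says that $(u_\sigma)\mapsto\sum\sigma^*u_\sigma$ is an isomorphism
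\begin{equation}\label{eq:DK}
\bigoplus_{\sigma\colon[n]\onto[p]}N_pV\xrightarrow{\ \cong\ }V_n .
\end{equation}
A non-surjective map in $\Delta_+$ factors through a coface of positive index. So for $u\in N_pV$, $\sigma\colon[n]\onto[p]$ and $\theta\colon[m]\to[n]$ in $\Delta_+$,
\begin{equation}\label{eq:rule}
\theta^*\sigma^*u=
\begin{cases}(\sigma\theta)^*u&\text{if $\sigma\theta$ is surjective,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Manifolds are finite-dimensional, and $TM$ is the tangent space of a pointed manifold $M$ at its base point. A simplicial manifold $X$ is \emph{reduced} if $X_0$ is a point. The degeneracies of this point then serve as base points.

\section{Jets of simplicial manifolds}\label{sec:jets}

\subsection{Points with values in test algebras}

A \emph{test algebra} is an algebra $B$ obtained from a connected algebra by adjoining finitely many free variables of degree $-1$. Then $B^0=\R\oplus\n_B$, where $\n_B$ is a nilpotent ideal.

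For a pointed manifold $M$, let $\hO_M$ be the ring of Taylor series at the base point, with maximal ideal $\m$. Define
\[
M(B):=\Hom_{\mathrm{alg}}(\hO_M,B^0).
\]
Any system of formal coordinates identifies $M(B)$ with $\n_B^{\dim M}$, and pointed smooth maps act through their Taylor series. Consequently $M\mapsto M(B)$ preserves products and pullbacks along submersions. If $\n_B^2=0$, then $M(B)=\n_B\otimes TM$ canonically, and maps act through their derivatives. An algebra map $\phi\colon B\to B'$ induces a map $\phi_*\colon M(B)\to M(B')$.

\subsection{Jets and their shifts}

For $\xi=(\xi_1,\dots,\xi_n)$ and $\theta\colon[m]\to[n]$ in $\Delta_+$, put
\[
\theta^*\xi=(\xi'_1,\dots,\xi'_m),\qquad \xi'_k=\sum_{\theta(k-1)<i\le\theta(k)}\xi_i .
\]
These are the formulas for the nerve of an additive group. The degeneracy $s_j$ inserts $0$ in position $j+1$. The face $d_i$ adds $\xi_i$ to $\xi_{i+1}$ if $1\le i<n$, and $d_n$ deletes $\xi_n$.

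\begin{definition}
Let $X$ be a reduced simplicial manifold and $B$ a test algebra. A \textbf{$B$-jet} of $X$ is a sequence of points $x_n(\xi)\in X_n(B[\xi_1,\dots,\xi_n])$, $n\ge0$, such that
\begin{equation}\label{eq:jet}
\theta^*x_n(\xi)=x_m(\theta^*\xi)\qquad\text{for all $\theta\colon[m]\to[n]$ in $\Delta_+$.}
\end{equation}
The set of $B$-jets is denoted $J_X(B)$. A \textbf{linear $B$-jet} of degree $k$ of a simplicial vector space $V$ is a sequence of degree $k$ elements $x_n(\xi)\in B[\xi_1,\dots,\xi_n]\otimes V_n$ satisfying \eqref{eq:jet}.
\end{definition}

The definition imposes no condition involving $d_0$. Instead, we use $d_0$ to define the \textbf{shift} $x^\eta$ of a jet or linear jet $x$:
\[
(x^\eta)_n(\xi_1,\dots,\xi_n):=d_0\,x_{n+1}(\eta,\xi_1,\dots,\xi_n).
\]
This operation is natural in $B$ and in $X$.

\begin{lemma}\label{lem:shift}
If $x$ is a $B$-jet, then $x^\eta$ is a $B[\eta]$-jet, and
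\[
x^0=x,\qquad (x^\eta)^\zeta=x^{\eta+\zeta}.
\]
The same holds for linear jets.
\end{lemma}

\begin{proof}
Condition \eqref{eq:jet} for $x^\eta$ follows from $d_id_0=d_0d_{i+1}$ for $i\ge1$ and $s_jd_0=d_0s_{j+1}$ for $j\ge0$. Next, $d_0x_{n+1}(0,\xi)=d_0s_0x_n(\xi)=x_n(\xi)$. Finally,
\[
d_0d_0\,x_{n+2}(\eta,\zeta,\xi)=d_0d_1\,x_{n+2}(\eta,\zeta,\xi)=d_0\,x_{n+1}(\eta+\zeta,\xi).\qedhere
\]
\end{proof}

\subsection{Linear jets}

A \emph{jump} of a surjection $\sigma\colon[n]\onto[p]$ is an index $i$ with $\sigma(i)\ne\sigma(i-1)$. Let $\xi_\sigma=\xi_{i_1}\cdots\xi_{i_p}$, where $i_1<\dots<i_p$ are the jumps of $\sigma$. For $\alpha=(\alpha_p)\in B\hot NV$, define
\[
\widehat\alpha_n(\xi):=\sum_{p}\ \sum_{\sigma\colon[n]\onto[p]}(\sigma^*\alpha_p)\,\xi_\sigma .
\]
For $f\in B[\xi_1,\dots,\xi_n]\otimes V_n$, let $\tp(f)$ be the coefficient of $\xi_1\cdots\xi_n$, with coefficients written on the left. Thus $\tp(\widehat\alpha_n)=\alpha_n$.

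If $\g$ is a simplicial Lie algebra, then $N\g$ is a dg Lie algebra under the shuffle bracket \cite[\S I.4]{Qui}. For $u\in N_p\g$ and $w\in N_q\g$, this bracket is
\[
[u,w]=\sum\pm[\sigma^*u,\rho^*w].
\]
The sum is over the pairs $\sigma\colon[p+q]\onto[p]$ and $\rho\colon[p+q]\onto[q]$ with complementary sets of jumps. The sign is that of the corresponding shuffle, so that $\xi_\sigma\xi_\rho=\pm\xi_1\cdots\xi_{p+q}$.

\begin{lemma}\label{lem:linear}
Let $V$ be a simplicial vector space.
\begin{enumerate}
\item The map $\alpha\mapsto\widehat\alpha$ is a bijection from $(B\hot NV)^k$ to the linear $B$-jets of degree $k$.
\item The shift of $\widehat\alpha$ corresponds to $\alpha+\eta\,\partial\alpha$.
\item If $V$ is a simplicial Lie algebra, then the levelwise bracket $[\widehat\alpha,\widehat\beta]$ corresponds to $[\alpha,\beta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\theta\colon[m]\to[n]$ be in $\Delta_+$ and let $\rho\colon[m]\onto[p]$. To specify a surjection $\sigma\colon[n]\onto[p]$ with $\sigma\theta=\rho$ is to choose one jump in the interval $\theta(k-1)<i\le\theta(k)$ for each jump $k$ of $\rho$. Hence $(\theta^*\xi)_\rho=\sum_{\sigma\theta=\rho}\xi_\sigma$. Together with \eqref{eq:rule}, this shows that $\widehat\alpha$ satisfies \eqref{eq:jet}.

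Conversely, let $x$ be a linear jet. For $i\ge1$, the element $d_ix_n(\xi)=x_{n-1}(d_i\xi)$ has polynomial degree less than $n$ in $\xi$. So $\alpha_n:=\tp(x_n)$ lies in $B\otimes N_nV$. Every other coefficient of $x_n$ survives some substitution $\xi_{j+1}=0$, and this substitution turns $x_n$ into $s_jx_{n-1}$. By induction on $n$, a linear jet is determined by its top coefficients. Hence $x=\widehat\alpha$.

(2) Only two terms of $d_0\widehat\alpha_{n+1}(\eta,\xi)$ contain all of $\xi_1,\dots,\xi_n$. Their sum is
\[
(d_0s_0\alpha_n)\,\xi_1\cdots\xi_n+(d_0\alpha_{n+1})\,\eta\,\xi_1\cdots\xi_n=(\alpha_n+\eta\,\partial\alpha_{n+1})\,\xi_1\cdots\xi_n .
\]

(3) The levelwise bracket of linear jets is a linear jet, so it suffices to compare top coefficients. For $\alpha=1\otimes u$ and $\beta=1\otimes w$, they agree by the definition of the shuffle bracket. The general case follows, because $\alpha\mapsto\widehat\alpha$ is left $B$-linear and preserves degrees.
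\end{proof}

\subsection{Existence of linearizing coordinates}

The next lemma gives the PBW bases of \cite{Rog}, which are the formal counterparts of the frames of \cite{CdH}.

\begin{lemma}\label{lem:coord}
Let $X$ be a reduced simplicial manifold and $V=TX$. There are bijections
\[
\kappa_n\colon X_n(B)\to\n_B\otimes V_n,
\]
natural in $B$, which commute with $\theta^*$ for all $\theta\in\Delta_+$, and which are the identity when $\n_B^2=0$.
\end{lemma}

\begin{proof}
Let $\m_n\subset\hO_{X_n}$ be the maximal ideal, and let $U_n$ be the space of linear functionals on $\m_n$ that vanish on some power of $\m_n$. Then $U$ is a simplicial vector space, and $V\subset U$ consists of the functionals vanishing on $\m_n^2$.

Choose linear retractions $r_p\colon N_pU\to N_pV$. Using \eqref{eq:DK}, define $r\colon U_n\to V_n$ by
\[
r(\sigma^*u):=\sigma^*r_p(u),\qquad u\in N_pU,\quad \sigma\colon[n]\onto[p].
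\]
Then $r$ is the identity on $V_n$. By \eqref{eq:rule}, it commutes with $\theta^*$ for all $\theta\in\Delta_+$.

A point $x\in X_n(B)$ restricts to a linear map $\m_n\to\n_B$ vanishing on a power of $\m_n$, that is, to an element of $\n_B\otimes U_n$. Put $\kappa_n(x):=(1\otimes r)(x)$. Only bijectivity remains to be checked. If $\{\lambda^i\}$ is a basis of $V_n^\vee$, then the elements $\lambda^i\circ r\in U_n^\vee=\m_n$ reduce to a basis of $\m_n/\m_n^2$. So they are formal coordinates on $X_n$, and the components of $\kappa_n(x)$ are their values at $x$.
\end{proof}

\section{Differentiation of reduced simplicial manifolds}\label{sec:diff}

Throughout this section, $X$ is a reduced simplicial manifold and $V=TX$.

\subsection{The functor $\Diff$}

A differential $d$ on a connected algebra $B$ gives an algebra map
\[
1-\eta d\colon B\to B[\eta],\qquad b\mapsto b-\eta\,db .
\]
We call a jet $y\in J_X(B)$ \textbf{flat} if $y^\eta=(1-\eta d)_*y$.

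\begin{proposition}\label{prop:Q}
\mbox{}
\begin{enumerate}
\item The functor $J_X$ on test algebras is represented by a connected algebra $C=C(X)$. It is isomorphic to the free algebra on the spaces $(N_nV)^\vee$, placed in degree $n\ge1$.
\item There is a unique differential $Q$ on $C$ for which the universal jet $x\in J_X(C)$ is flat.
\item For a connected dg algebra $(B,d)$, the assignment $\phi\mapsto\phi_*x$ is a bijection from dg algebra maps $(C,Q)\to(B,d)$ to flat $B$-jets of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $V_0=0$, every term of a linear jet $\widehat\alpha$ of $V$ contains some $\xi_i$, and so is nilpotent. Lemma \ref{lem:coord} therefore identifies $J_X(B)$ with the set of all linear $B$-jets of $V$ of degree $0$. By Lemma \ref{lem:linear}, this set is $\prod_{n\ge1}B^n\otimes N_nV$, which is the set of maps from the stated free algebra to $B$. Both identifications are natural in $B$.

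(2) The jet $x^\eta$ is classified by an algebra map $C\to C[\eta]$. As $x^0=x$, this map has the form $1-\eta Q$ for a unique linear map $Q$ of degree $1$. Multiplicativity says that $Q$ is a derivation. By naturality of the shift, $(x^\eta)^\zeta=(1-\eta Q)_*(x^\zeta)$, and this jet is classified by
\[
c\longmapsto (c-\eta\,Qc)-\zeta\,(Qc-\eta\,Q^2c)=c-(\eta+\zeta)\,Qc+\zeta\eta\,Q^2c .
\]
On the other hand, $x^{\eta+\zeta}$ is classified by $c\mapsto c-(\eta+\zeta)\,Qc$. Lemma \ref{lem:shift} gives $Q^2=0$.

(3) Let $\phi\colon C\to B$ be an algebra map and $y=\phi_*x$. The jets $y^\eta$ and $(1-\eta d)_*y$ are classified by $\phi-\eta\,\phi Q$ and $\phi-\eta\,d\phi$, respectively. They are equal if and only if $\phi Q=d\phi$.
\end{proof}

\begin{definition}
The \textbf{differentiation} $\Diff(X)$ is the finite-type Lie $\infty$-algebra with Chevalley--Eilenberg algebra $(C(X),Q)$.
\end{definition}

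The triple $(C,Q,x)$ is unique up to a unique isomorphism, so it does not depend on the coordinates $\kappa$. A map $X\to Y$ carries flat jets to flat jets. By Proposition \ref{prop:Q}(3) and the Yoneda lemma, $\Diff$ is a functor.

\begin{remark}\label{rmk:formula}
The brackets can be read off from this construction. Let $v\in(C\hot NV)^0$ be the tautological element, so that $\kappa(x)=\widehat v$. Let $F=\kappa_n d_0\kappa_{n+1}^{-1}$ be the Taylor series of $d_0\colon X_{n+1}\to X_n$. Flatness of $x$ says that $F(\widehat v_{n+1}(\eta,\xi))=\widehat v_n(\xi)-\eta\,Q\widehat v_n(\xi)$. Taking the coefficient of $\eta\,\xi_1\cdots\xi_n$ gives
\[
Qv_n=(-1)^n\tp F(\widehat v_{n+1}).
\]
So the $k$-ary bracket with values in $N_nV$ is a signed sum of values of the $k$th derivative of $F$, indexed by the partitions of $\{1,\dots,n+1\}$ into $k$ blocks. The description of the brackets by Taylor coefficients of $d_0$ is also central to \cite{CdH}.
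\end{remark}

\subsection{The tangent complex}

\begin{proposition}\label{prop:tan}
The tangent complex of $\Diff(X)$ is naturally isomorphic to $NV[-1]$.
\end{proposition}

\begin{proof}
Let $I=C^{>0}/(C^{>0})^2$, and consider the quotient dg algebra $B=\R\oplus I$ of $C$. After adjoining any number of variables of degree $-1$ to $B$, the ideal $\n$ has square zero. The image of $x$ in $J_X(B)$ is therefore canonically a linear jet $\widehat v$ of $V$, with $v\in(I\hot NV)^0$ natural in $X$. Its shift as a jet of $X$ equals its shift as a linear jet.

Since $\kappa$ is the identity on these algebras, $v_n\in I^n\otimes N_nV$ is the tautological element, so it identifies $I^n$ with $(N_nV)^\vee$. Flatness and Lemma \ref{lem:linear}(2) give $v-\eta\,Qv=v+\eta\,\partial v$. Thus $Qv_n=(-1)^nd_0v_{n+1}$, which says that $I\cong(NV)^\vee$ as complexes.
\end{proof}

\subsection{Classifying spaces of simplicial Lie groups}

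Let $G$ be a simplicial Lie group with simplicial Lie algebra $\g$. Recall \cite[\S V.4]{GJ} that $\Wb_0G$ is a point, that $\Wb_{n+1}G=G_n\times\dots\times G_0$, and that
\begin{align*}
d_0(g_n,\dots,g_0)&=(g_{n-1},\dots,g_0),\\
d_{i+1}(g_n,\dots,g_0)&=(d_ig_n,\dots,d_1g_{n-i+1},\ d_0g_{n-i}\cdot g_{n-i-1},\ g_{n-i-2},\dots,g_0),\\
s_0(g_n,\dots,g_0)&=(e,g_n,\dots,g_0),\\
s_{i+1}(g_n,\dots,g_0)&=(s_ig_n,\dots,s_0g_{n-i},\ e,\ g_{n-i-1},\dots,g_0).
\end{align*}
For $i=n$, the second line is to be read as $(d_ng_n,\dots,d_1g_1)$. The projection $\tau\colon\Wb_{n+1}G\to G_n$ onto the first factor satisfies
\begin{gather}
\tau s_0=e,\qquad \tau s_{j+1}=s_j\tau\quad(j\ge0),\qquad \tau d_{i+1}=d_i\tau\quad(i\ge1),\label{eq:tw1}\\
\tau d_0=(d_0\tau)^{-1}\cdot(\tau d_1).\label{eq:tw2}
\end{gather}

For a Lie group $H$ with Lie algebra $\mathfrak h$, the exponential map gives a bijection $\n_B\otimes\mathfrak h\to H(B)$ which is natural in $B$ and $H$. Under it, the product of $H(B)$ is given by the Baker--Campbell--Hausdorff series.

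\begin{theorem}\label{thm:WG}
There is a canonical isomorphism of dg algebras $\CE(N\g)\to C(\Wb G)$, natural in $G$.
\end{theorem}

\begin{proof}
Let $C=C(\Wb G)$, with universal jet $x$. The point $\tau x_{n+1}(\eta,\xi_1,\dots,\xi_n)$ of $G_n$ becomes $e$ when $\eta=0$, because $\tau s_0=e$. Its logarithm is therefore divisible by $\eta$, and
\begin{equation}\label{eq:a}
\tau x_{n+1}(\eta,\xi)=\exp\bigl(-\eta\,a_n(\xi)\bigr)
\end{equation}
for a unique $a_n\in C[\xi_1,\dots,\xi_n]\otimes\g_n$ of degree $1$. The other two identities in \eqref{eq:tw1} say that $a$ is a linear jet of $\g$. By Lemma \ref{lem:linear}(1), we have $a=\widehat\alpha$ for a unique $\alpha\in(C\hot N\g)^1$.

We claim that $\alpha$ satisfies \eqref{eq:MC}. To see this, we compute the point
\[
t:=\tau\,(x^\eta)_{n+1}(\zeta,\xi)=\tau d_0\,x_{n+2}(\eta,\zeta,\xi)
\]
in two ways, identifying linear jets with elements of $C\hot N\g$. First, flatness of $x$ and \eqref{eq:a} give
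\[
t=\exp\bigl(-\zeta\,(a-\eta\,Qa)\bigr).
\]
Second, we apply \eqref{eq:tw2}. By \eqref{eq:a} and Lemma \ref{lem:linear}(2),
\[
d_0\tau\,x_{n+2}(\eta,\zeta,\xi)=\exp(-\eta\,a^\zeta)=\exp\bigl(-\eta\,(a+\zeta\,\partial a)\bigr).
\]
By \eqref{eq:jet} and \eqref{eq:a}, we also have $\tau d_1\,x_{n+2}(\eta,\zeta,\xi)=\exp(-(\eta+\zeta)\,a)$. The ideal $(\eta,\zeta)$ has cube zero, so the Baker--Campbell--Hausdorff series stops after its quadratic term. Since $[\eta a,\zeta a]=-\eta\zeta\,[a,a]$, we obtain
\begin{equation}\label{eq:BCH}
t=\exp\bigl(\eta\,(a+\zeta\,\partial a)\bigr)\exp\bigl(-(\eta+\zeta)\,a\bigr)
=\exp\Bigl(-\zeta\,\bigl(a+\eta\,(\partial a+\tfrac12[a,a])\bigr)\Bigr).
\end{equation}
Comparing the two expressions for $t$ gives $-Qa=\partial a+\tfrac12[a,a]$. By Lemma \ref{lem:linear}(3), this is \eqref{eq:MC}.

Thus $\alpha$ defines a dg algebra map $\Psi\colon\CE(N\g)\to C$. It involves no choices, and it is natural in $G$ because $\tau$ and $\exp$ are. Both algebras are connected, free and of finite type. So $\Psi$ is an isomorphism as soon as it is one on indecomposables.

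Modulo $(C^{>0})^2$, and with $v$ as in the proof of Proposition \ref{prop:tan}, equation \eqref{eq:a} becomes $T\tau\,\widehat v_{n+1}(\eta,\xi)=-\eta\,\widehat\alpha_n(\xi)$. Hence $\alpha_n=(-1)^n\,T\tau(v_{n+1})$, and it remains to show that
\[
T\tau\colon N_{n+1}(T\Wb G)\to N_n\g
\]
is bijective. The faces of $T\Wb G$ are given by the formulas above, written additively. The kernel of $d_1$ consists of the vectors $(u,-d_0u,0,\dots,0)$ with $u\in\g_n$. For $i\ge1$, the face $d_{i+1}$ sends such a vector to $(d_iu,-d_0d_iu,0,\dots,0)$. So the vector is normalized exactly when $u\in N_n\g$, and its image under $T\tau$ is $u$.
\end{proof}

\subsection{Comparison with the adjoint of denormalization}

The denormalization of a dg algebra $B$ is the cosimplicial algebra
\[
K^n(B)=Z^0\bigl(B[e_0,\dots,e_n]\bigr),\qquad |e_i|=-1,\quad de_i=1,
\]
on which a map $\theta$ in $\Delta$ acts by $e_i\mapsto e_{\theta(i)}$. This description is due to E.\ Getzler \cite[\S3]{Get}. Rogers defines his functor by applying Pridham's left adjoint $D^*$ of $K$ to the cosimplicial algebra $\hO_X$ and then dualizing. In other words, his Chevalley--Eilenberg algebra represents the functor $B\mapsto\Hom(\hO_X,K(B))$ on connected dg algebras of finite type.

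\begin{proposition}\label{prop:compare}
For connected dg algebras $B$, there is a natural bijection between cosimplicial algebra maps $\hO_X\to K(B)$ and flat $B$-jets of $X$. Hence $(C(X),Q)\cong D^*\hO_X$, naturally in $X$.
\end{proposition}

\begin{proof}
Put $\xi_i=e_i-e_{i-1}$, so that $d\xi_i=0$. The cocycles of degree $0$ in $B[\xi_1,\dots,\xi_n][e_0]$ are the elements $f-e_0\,df$ with $f\in B[\xi_1,\dots,\xi_n]^0$. Setting $e_0=0$ therefore gives an algebra isomorphism $K^n(B)\cong B[\xi_1,\dots,\xi_n]^0$.

Under this isomorphism, $\theta\in\Delta_+$ acts by the substitution $\xi\mapsto\theta^*\xi$. The zeroth coface sends $e_0$ to $e_0+\xi_1$ and $\xi_i$ to $\xi_{i+1}$, so it acts by $f\mapsto(1-\xi_1d)f(\xi_2,\dots,\xi_{n+1})$. A sequence of algebra maps $\hO_{X_n}\to K^n(B)$ thus commutes with $\Delta_+$ exactly when it is a jet. It commutes with the zeroth cofaces as well exactly when this jet is flat. The last assertion follows from Proposition \ref{prop:Q}(3).
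\end{proof}

\section{Differentiation of Lie $\infty$-groups}\label{sec:Lie}

\subsection{Kan fibrations and hypercovers}

For a map $f\colon X\to Y$ of simplicial manifolds and a subcomplex $S\subset\Delta^n$, consider the presheaf on manifolds
\[
M_S(f):=\Hom(S,X)\times_{\Hom(S,Y)}Y_n .
\]
The map $f$ is a \textbf{Kan fibration} if, for every horn $S=\Lambda^n_k$ with $n\ge1$, the presheaf $M_S(f)$ is a manifold and $X_n\to M_S(f)$ is a surjective submersion. It is a \textbf{hypercover} if the same holds for $S=\partial\Delta^n$ and all $n\ge0$.

A Lie $\infty$-group is a reduced $X$ for which $X\to\ast$ is a Kan fibration. It is a Lie $n$-group if its horn projections are diffeomorphisms in dimensions greater than $n$. As in \cite{Rog}, the weak equivalences are those of the homotopy theory of \cite{BG,RZ}. We need two standard facts about this theory.
\begin{enumerate}
\item[(A)] Every weak equivalence $f\colon X\to Y$ factors as $f=pi$, where $p\colon Z\to Y$ is a hypercover and $i$ is a section of a hypercover $q\colon Z\to X$. This is the mapping path space factorization \cite[\S2, Thm.\ 7.1]{RZ}. The simplicial manifold $Z$ need not be reduced.
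\item[(B)] The pullback of a Kan fibration along any map of Lie $\infty$-groups exists and is the levelwise fiber product \cite[Thm.\ 2.17]{Wol}.
\end{enumerate}

\begin{lemma}\label{lem:cells}
Let $f\colon X\to Y$ be a map of pointed simplicial manifolds. Suppose that either
\begin{enumerate}
\item[(a)] $f$ is a Kan fibration between reduced objects and $S\subset\Delta^n$ is a horn, or
\item[(b)] $f$ is a hypercover and $S=\partial\Delta^n$.
\end{enumerate}
Then $M_S(f)\to Y_n$ is a submersion, and the canonical map $TM_S(f)\to M_S(Tf)$ is an isomorphism. Consequently $f_n$ is a submersion and $TX_n\to M_S(Tf)$ is surjective.
\end{lemma}

\begin{proof}
We use induction on $n$. In case (a), the horn $\Lambda^n_k$ is built from the vertex $S_0=\{k\}$ by attaching the other simplices that contain $k$, in order of increasing dimension. Each is attached along one of its horns. In case (b), the boundary is built from $S_0=\emptyset$ by attaching simplices along their boundaries. In both cases $M_{S_0}(f)=Y_n$ and $M_{S_0}(Tf)=TY_n$.

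Attaching a simplex $\Delta^m$, with $m<n$, to a subcomplex $S'$ along $A\subset\Delta^m$ replaces $M_{S'}(f)$ by
\[
M_{S'}(f)\times_{M_A(f)}X_m,
\]
and likewise for $Tf$. Since $X_m\to M_A(f)$ is a submersion, this fiber product is a manifold, it maps submersively to $M_{S'}(f)$, and its tangent space is the fiber product of the tangent spaces. By induction, $TM_A(f)=M_A(Tf)$. So both assertions persist at every attachment. The final sentence follows because $X_n\to M_S(f)$ is a submersion.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
The functor $\Diff\colon\LGrp\to\LAlg$ is naturally isomorphic to that of \cite{Rog}, and it has the following properties.
\begin{enumerate}
\item The tangent complex of $\Diff(X)$ is naturally isomorphic to $N(TX)[-1]$. If $X$ is a Lie $n$-group, this complex vanishes in degrees $\ge n$, so $\Diff(X)$ is a Lie $n$-algebra.
\item There is a canonical isomorphism $N\g\cong\Diff(\Wb G)$, natural in the simplicial Lie group $G$.
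\item $\Diff$ sends weak equivalences to $L_\infty$-quasi-isomorphisms and Kan fibrations to fibrations, and it preserves pullbacks along Kan fibrations.
\end{enumerate}
\end{theorem}

\begin{proof}
The comparison with \cite{Rog} is Proposition \ref{prop:compare}.

(1) The first assertion is Proposition \ref{prop:tan}. If $X$ is a Lie $n$-group and $m>n$, then Lemma \ref{lem:cells}(a), applied to $X\to\ast$, shows that $TX_m\to\Hom(\Lambda^m_0,TX)$ is an isomorphism. Its kernel is $N_m(TX)$.

(2) This is Theorem \ref{thm:WG}.

(3) By Proposition \ref{prop:tan}, a map $f$ induces $N(Tf)[-1]$ on tangent complexes.

\emph{Fibrations.} Let $f\colon X\to Y$ be a Kan fibration, and let $w\in N_n(TY)$ with $n\ge1$. The zero horn and $w$ form an element of $M_{\Lambda^n_0}(Tf)$. By Lemma \ref{lem:cells}(a) it lifts to $TX_n$, and any lift is an element of $N_n(TX)$ mapping to $w$. So $\Diff(f)$ is a fibration.

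\emph{Weak equivalences.} Let $p\colon Z\to Y$ be a pointed hypercover. Suppose that $w\in N_n(TY)$, and that $z\in N_{n-1}(TZ)$ is a cycle with $Tp(z)=d_0w$. For $n=0$, only $w$ is given. The boundary $(z,0,\dots,0)$ and $w$ form an element of $M_{\partial\Delta^n}(Tp)$. Lemma \ref{lem:cells}(b) provides $u\in N_n(TZ)$ with $d_0u=z$ and $Tp(u)=w$. This shows that $N(Tp)$ is injective on homology, and the case $z=0$ shows that it is surjective on homology.

Now factor a weak equivalence as $f=pi$, as in (A), and give $Z$ the base point $i(\ast)$. Then $N(Tp)$ and $N(Tq)$ are quasi-isomorphisms. Since $qi=\id$, so is $N(Ti)$, and hence so is $N(Tf)$.

\emph{Pullbacks.} Let $P=X\times_YZ$ be the pullback of a Kan fibration $f\colon X\to Y$. By (B) and Lemma \ref{lem:cells}(a), each $P_n$ is a pullback along the submersion $f_n$. Therefore
\[
J_P(B)=J_X(B)\times_{J_Y(B)}J_Z(B)
\]
for every test algebra $B$. These identifications commute with shifts, so the same formula holds for flat jets. By Proposition \ref{prop:Q}(3), $C(P)$ is the pushout of $C(X)\leftarrow C(Y)\to C(Z)$ in connected dg algebras. Hence $\Diff(P)$ is the pullback of $\Diff(X)\to\Diff(Y)\leftarrow\Diff(Z)$ in $\LAlg$.
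\end{proof}

\end{document}
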